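\documentclass{elsarticle}
\usepackage{amsmath}
\newcommand{\re}{\,\mathrm{Re}\,}
\newcommand{\im}{\,\mathrm{Im}\,}

\begin{document}
\begin{frontmatter}
\title{Exact separation of one-- and two--photon exchange in
$e^++e^-\to N+\bar N$ from polarization observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time--like form factors are expressed through the observables of the
reaction $e^++e^-\to N+\bar N$ for a two--photon amplitude of arbitrary size
and angular dependence, without expanding in this amplitude. With unpolarized
beams, the final spin observables at three angles give in general $|G_M|$,
$|G_E|$ and their relative phase. The only exception is a twofold ambiguity of
the phase, which is completely described. Analytic two--photon amplitudes are
fixed by the angular distributions up to at most four solutions, and
generically uniquely, whereas the usual first--order analysis leaves two
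arbitrary functions. With polarized beams one polarimeter is sufficient. The
error due to three--photon exchange is bounded, and the extraction of the form
factors is extended to hadrons of any spin.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Most of what is known about the electromagnetic form factors (FFs) of the
nucleon rests on the assumption that one photon is exchanged. In the
space--like region this assumption was questioned when the Rosenbluth method
\cite{Ro50} and recoil polarization \cite{Jo00} gave different values of
$G_E/G_M$. Two--photon exchange (TPE) was proposed as the cause \cite{Gu03};
see Ref.~\cite{Ar11} for a review. Complete experiments for $e^\mp N$
scattering with a small TPE term were formulated in Ref.~\cite{Re04}, and TPE
amplitudes were extracted from data in Ref.~\cite{Gu11a}. Much earlier it had
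been argued, for the deuteron, that TPE need not be small when the FFs fall
steeply \cite{Gu73}.

The question has now reached the time--like (TL) region. An analysis of BESIII
data reports an angular asymmetry of about $4\%$ in $e^++e^-\to p+\bar p$ and
attributes it to TPE \cite{Xi25}. A TPE term has also been included in the study
of $\psi(3686)\to p\bar p$ \cite{Ga26}. The phase between the $\Lambda$ FFs has
been measured from the spin state of the pair \cite{BES19}. Proton polarimetry
inside a collider detector \cite{Li25} has given a first measurement of the
phase between the psionic FFs of the proton \cite{BES26}. Direct formation of a
$C$--even resonance, the $\chi_{c1}$, has been observed in $e^+e^-$
annihilation \cite{BES22}. Near such states the two--photon amplitude is
enhanced, and the estimates of the effect in the $p\bar p$ channel differ by
orders of magnitude \cite{Zh11,Ku13}. A method which does not rely on any
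estimate is therefore desirable.

For one--photon exchange the polarization observables are known for spin 1/2
\cite{Du96}, for higher spins \cite{Pe19} and for transversely polarized beams
\cite{Ca24}. The closest work to ours is that of Gakh and Tomasi-Gustafsson
\cite{Ga06} (see also Refs.~\cite{Ga05,Ad07}). They derived the observables to
first order in TPE and showed that, at this order, TPE cancels in combinations
of measurements at the angles $\theta$ and $\pi-\theta$. For the cross section
this cancellation goes back to Ref.~\cite{Pu61}. To our knowledge, the later
simulations \cite{Bi06}, model calculations \cite{Ch08,Gu11b} and fits
\cite{Xi25,Ga26} also keep only the interference with the Born term. The
cancellation fails for the terms quadratic in TPE, and these works do not decide
whether the FFs remain measurable when such terms matter.

We show here that they do. We keep the amplitudes and the symmetry relations of
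Ref.~\cite{Ga06}, and drop the assumption that TPE is small. No model and no
truncation of the partial wave series is used. Sections 2 and 3 give the exact
observables and show that the cross section and the normal polarization are not
sufficient. The main result is in Section 4: the FFs are given by
Eqs.~(\ref{eq:moduli}) and (\ref{eq:Gamma}), the TPE amplitudes are
reconstructed, and the ambiguities are classified. Sections 5--7 treat polarized
beams, three--photon exchange and arbitrary spin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential cross section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume $P$ and $C$ invariance and neglect the electron mass. The data are
understood to be corrected for real emission, with the spin independent infrared
factor \cite{Ye61} divided out in a fixed prescription. For any number of
exchanged photons, the matrix element of
$e^-(k_1)+e^+(k_2)\to\bar N(p_1)+N(p_2)$ can then be written as \cite{Ga06}
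\begin{align}
{\cal M}=-\frac{e^2}{q^2}\Big\{&\bar v(k_2)\gamma^\mu u(k_1)\,
\bar u(p_2)\Big[\tilde G_M\gamma_\mu-
\frac{\tilde G_M-\tilde G_E}{2m(1-\tau)}(p_2-p_1)_\mu\Big]v(p_1)\nonumber\\
&+A\,\bar v(k_2)\gamma^\mu\gamma_5u(k_1)\,
\bar u(p_2)\gamma_\mu\gamma_5v(p_1)\Big\},
\label{eq:M}
\end{align}
where $q=k_1+k_2$, $m$ is the nucleon mass and $\tau=q^2/4m^2>1$. We work at
fixed $q^2$ in the centre of mass system, where the nucleon velocity is
$\beta=\sqrt{1-1/\tau}$. Let $\theta$ be the angle between the electron and the
antinucleon, and put
$$x=\cos\theta,\qquad s=\sin\theta,\qquad f_\pm=f(\pm x)$$
for any function $f$ of the angle.

One--photon exchange gives the angle independent FFs $G_M$ and $G_E$, in which
we include the vertex and vacuum polarization corrections. The exchange of an
even number of photons gives $A$ and $\Delta G_{M,E}=\tilde G_{M,E}-G_{M,E}$,
with \cite{Re04a,Ga06}
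\begin{equation}
\Delta G_{M,E}(-x)=-\Delta G_{M,E}(x),\qquad A(-x)=A(x).
\label{eq:sym}
\end{equation}
(These relations are rederived in Section 7.) We call this whole $C$--even
amplitude TPE. As in Ref.~\cite{Ga06}, we leave out the exchange of
$3,5,\dots$ photons, which is restored in Section 6. Apart from
Eq.~(\ref{eq:sym}), the complex functions $\Delta G_M$, $\Delta G_E$ and $A$ are
only assumed to be continuous.

Let the antinucleon move along $\hat p=(0,0,1)$ and the electron along
$\hat k=(-s,0,x)$. The vectors $\vec e_1=(x,0,s)$, $\vec e_2=(0,1,0)$ and
$\hat k$ form a right--handed basis. We denote by $\zeta_{1,2}$ and
$\chi_{1,2}$ the two--component spinors contained in the lepton and hadron
spinors. The lepton currents have no time component. In units of $\sqrt{q^2}$,
the vector and axial lepton currents are
$$\vec\ell=\ell_1\vec e_1+\ell_2\vec e_2\quad\mbox{and}\quad
i\hat k\times\vec\ell,\qquad
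\ell_j=\zeta_2^\dagger\,\vec\sigma\cdot\vec e_j\,\zeta_1,$$
and the space parts of the hadron currents are
$$\chi_2^\dagger\Big[\tilde G_M\big(\vec\sigma-\hat p\,(\vec\sigma\cdot\hat p)\big)
+\frac{\tilde G_E}{\sqrt\tau}\,\hat p\,(\vec\sigma\cdot\hat p)\Big]\chi_1
\quad\mbox{and}\quad
i\beta A\,\chi_2^\dagger\,\hat p\times\vec\sigma\,\chi_1 .$$
Therefore ${\cal M}=e^2\chi_2^\dagger\,\vec\sigma\cdot\vec\psi\,\chi_1$, with
$$\vec\psi=\tilde G_M\big(\vec\ell-\hat p\,(\vec\ell\cdot\hat p)\big)
+\frac{\tilde G_E}{\sqrt\tau}\,\hat p\,(\vec\ell\cdot\hat p)
+\beta A\,\hat p\times(\hat k\times\vec\ell\,)
=(a\ell_1,\;b\ell_2,\;c\ell_1),$$
\begin{equation}
a=x\tilde G_M-\beta A,\qquad b=\tilde G_M-\beta xA,\qquad
c=s\,\tilde G_E/\sqrt\tau .
\label{eq:abc}
\end{equation}
The pair is produced in the spin triplet state with Cartesian vector
$\vec\psi$. For $s\ne0$, Eq.~(\ref{eq:abc}) is inverted by
$\tilde G_M=(b-xa)/s^2$ and $\beta A=(xb-a)/s^2$. With the notation
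$$G=G_M,\qquad g=G_E/\sqrt\tau,\qquad \Gamma=Gg^*,$$
the relations (\ref{eq:sym}) are equivalent to
\begin{equation}
a_+-a_-=2Gx,\qquad b_++b_-=2G,\qquad c_++c_-=2gs .
\label{eq:basic}
\end{equation}

Let $\vec\xi_1$ and $\vec\xi_2$ be the rest frame polarizations of the electron
and the positron. Then $\zeta_1\zeta_1^\dagger\to(1+\vec\sigma\cdot\vec\xi_1)/2$
and $\zeta_2\zeta_2^\dagger\to(1-\vec\sigma\cdot\vec\xi_2)/2$, and the trace
gives
$$2\langle\ell_i\ell_j^*\rangle=
\begin{pmatrix}w_0+w_1&w_2-iw_3\\ w_2+iw_3&w_0-w_1\end{pmatrix},$$
where
$$w_0=1+(\vec\xi_1\cdot\hat k)(\vec\xi_2\cdot\hat k),\qquad
w_3=(\vec\xi_1+\vec\xi_2)\cdot\hat k,$$
$$w_1+iw_2=-\big[\vec\xi_1\cdot(\vec e_1+i\vec e_2)\big]
\big[\vec\xi_2\cdot(\vec e_1+i\vec e_2)\big].$$
All observables are contained in the Hermitian matrix
$\rho_{ij}=2\langle\psi_i\psi_j^*\rangle$:
\begin{align}
&(\rho_{xx},\rho_{zz},\rho_{xz})=(w_0+w_1)\,(|a|^2,|c|^2,ac^*),\qquad
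\rho_{yy}=(w_0-w_1)|b|^2,\nonumber\\
&(\rho_{xy},\rho_{zy})=(w_2-iw_3)\,(ab^*,cb^*).
\label{eq:rho}
\end{align}
In particular, the cross section is
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{\alpha^2\beta}{4q^2}\,{\rm Tr}\rho
=\frac{\alpha^2\beta}{4q^2}\,D\,(w_0+w_1\Sigma),
\label{eq:cs}
\end{equation}
$$D=|a|^2+|b|^2+|c|^2,\qquad \Sigma=1-2|b|^2/D .$$
Here $\Sigma$ is the azimuthal asymmetry for two transversely polarized beams.

By Eq.~(\ref{eq:basic}), the vectors $(a_+,b_+,c_+)$ and $(-a_-,b_-,c_-)$ add up
to twice the Born vector $(Gx,G,gs)$. The Born value
$D_B=(1+x^2)|G|^2+s^2|g|^2$ therefore obeys
$$\big|\sqrt{D_+}-\sqrt{D_-}\big|\le2\sqrt{D_B}\le\sqrt{D_+}+\sqrt{D_-}.$$
For $0<x<1$ the difference of the two vectors is arbitrary. Hence nothing more
follows from the unpolarized cross section at one pair of angles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Single--spin polarization observables}
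%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a triplet state both particles have the polarization
$\im(\vec\psi^{\,*}\times\vec\psi)/|\vec\psi|^2$. After averaging over the
beams,
\begin{equation}
(P_x,P_y,P_z)=\frac{2}{{\rm Tr}\rho}\im(\rho_{zy},\rho_{xz},\rho_{yx}).
\label{eq:P}
\end{equation}
For unpolarized beams only $P_y=2\im(ac^*)/D$ survives.

At first order in TPE, the distributions $D$ and $P_y$ give $|G_M|$, $|G_E|$ and
$\sin\delta$, where $\delta=\arg\Gamma$ \cite{Ga06}. This cannot be made exact.
Let us take $\delta=90^\circ$, $\Delta G_M=\Delta G_E=0$ and $\beta A=i\kappa G$,
with a real constant $\kappa$. This is the form of the amplitude for an
intermediate $1^{++}$ state. Then
\begin{equation}
a=G(x-i\kappa),\qquad b=G(1-i\kappa x),\qquad c=gs,
\label{eq:example}
\end{equation}
$$D=(1+\kappa^2)(1+x^2)|G|^2+s^2|g|^2,\qquad DP_y=2xs|G||g| .$$
At all angles these are the distributions of pure one--photon exchange with
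$$|G_M'|=\sqrt{1+\kappa^2}\,|G_M|,\qquad |G_E'|=|G_E|,\qquad
\delta'=90^\circ\pm\arctan\kappa .$$
We conclude that

- The FFs are not determined by $D$ and $P_y$.

- The absence of a forward--backward asymmetry does not show that TPE is small,
even if $P_y$ also has the one--photon shape.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double--spin polarization observables}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The spin correlation tensor of a triplet state is\footnote{At first order in
TPE, Eqs.~(\ref{eq:cs}), (\ref{eq:P}) and (\ref{eq:Pij}) reproduce $D$, $P_x$,
$P_{xx}$, $P_{yy}$, $P_{zz}$ and $P_{xz}$ of Ref.~\cite{Ga06}. They differ from
the November 2005 preprint by the sign of the axial term in $P_y$, by a factor 2
in $P_{xy}$ and $P_{yz}$, and in the axial term of $P_z$. For the latter we find
$-2\beta(1+x^2)\re(G_MA^*)/D$, which gives $P_z=1$ at $\theta=0$, as angular
momentum conservation requires. We have not compared with the journal version.}
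\begin{equation}
P_{ij}=\delta_{ij}-2\re\rho_{ij}/{\rm Tr}\rho .
\label{eq:Pij}
\end{equation}
In this section the beams are unpolarized. By Eq.~(\ref{eq:rho}), everything
that can be measured is then contained in
\begin{align}
X&\equiv|a|^2=\tfrac12D(1-P_{xx}),& Y&\equiv|b|^2=\tfrac12D(1-P_{yy}),\nonumber\\
Z&\equiv|c|^2=\tfrac12D(1-P_{zz}),& K&\equiv ac^*=\tfrac12D(-P_{xz}+iP_y).
\label{eq:data}
\end{align}
The identities $|K|^2=XZ$ and $P_{yy}=\Sigma$ hold for any number of photons.
They are instances of the known rank and mirror symmetry constraints on spin
observables \cite{Bo59,Ar09}.

At each angle the data leave free the phase of $b$ and the common phase of $a$
and $c$. This is a continuum ambiguity of the kind familiar from phase shift
analysis \cite{Bo75}. The problem is to find how much of it survives
Eq.~(\ref{eq:basic}). A constant phase common to all amplitudes is unobservable,
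and we do not count it.

At first order in TPE two arbitrary functions survive. Let $\Gamma\neq0$, and
let $\delta a$, $\delta b$, $\delta c$ be the difference between two sets of TPE
amplitudes. The linearized $X$, $Y$, $Z$ and $K$ are the same for both sets if
and only if
\begin{equation}
\delta a=i\varphi_1Gx,\qquad \delta c=i\varphi_1gs,\qquad \delta b=i\varphi_2G,
\label{eq:kernel}
\end{equation}
with real $\varphi_1(x)$ and $\varphi_2(x)$. Equation (\ref{eq:basic}) only
requires these functions to be odd, and $a(1)=b(1)$ only requires them to agree
at $x=1$. Polarized beams would force $\varphi_1=\varphi_2$ and still leave one
function free. We now show that the exact equations have no such freedom.

\medskip
{\it Moduli of the FFs.} At $x=0$, Eq.~(\ref{eq:basic}) gives $b=G$ and $c=g$.
The whole TPE amplitude is contained in $a=-\beta A$, that is, in a spin state
orthogonal to those produced by one photon. Hence
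\begin{equation}
|G_M|^2=\tfrac12D(1-P_{yy})\big|_{90^\circ},\qquad
|G_E|^2=\tfrac\tau2D(1-P_{zz})\big|_{90^\circ}.
\label{eq:moduli}
\end{equation}
If one of these vanishes there is no relative phase to be found. We assume
$\Gamma\ne0$ from now on.

\medskip
{\it Relative phase.} Let us introduce the even function
$$W=a_+c_-+a_-c_+ .$$
Its modulus is measurable, although the phase between the amplitudes at $\theta$
and at $\pi-\theta$ is not:
\begin{equation}
|W|^2=X_+Z_-+X_-Z_++2\re(K_+K_-^*).
\label{eq:W2}
\end{equation}
On the other hand, eliminating $a_-$ and $c_-$ with Eq.~(\ref{eq:basic}), we
find that the term quadratic in the amplitudes cancels:
\begin{equation}
W=2\,[\,gs\,a(x)-Gx\,c(x)\,].
\label{eq:W}
\end{equation}
The squared modulus of Eq.~(\ref{eq:W}) gives, for $0<|x|<1$,
\begin{equation}
\re[\Gamma^*K(x)]=Q(x),\qquad
Q(x)=\frac{s^2|g|^2X(x)+x^2|G|^2Z(x)-\frac14|W|^2}{2xs}.
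\label{eq:linear}
\end{equation}
By Eqs.~(\ref{eq:moduli}) and (\ref{eq:W2}), $Q$ contains only measured
quantities. Each angle thus provides an exact linear equation for $\re\Gamma$
and $\im\Gamma$, in which no unknown TPE term appears. There are two cases.

Suppose first that the values $K_j=K(x_j)$ at two angles with $0<|x_j|<1$
satisfy $\im(K_1^*K_2)\ne0$. This means that the ratio $P_y:P_{xz}$ is not the
same at these angles. With $Q_j=Q(x_j)$, the two equations have the unique
solution
\begin{equation}
\frac{G_MG_E^*}{\sqrt\tau}=\Gamma=i\,\frac{Q_2K_1-Q_1K_2}{\im(K_1^*K_2)} .
\label{eq:Gamma}
\end{equation}
In general one can take $x_2=-x_1$, and then only the three angles $\theta$,
$90^\circ$ and $\pi-\theta$ are needed.

Otherwise there is a constant $\vartheta$ such that $K(x)e^{-i\vartheta}$ is real
at all angles. The function $K$ does not vanish identically. Indeed, for small
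$x\neq0$ we have $c_\pm\ne0$ by continuity, and $a_+-a_-=2Gx\ne0$. Equation
(\ref{eq:linear}) therefore fixes $\re(\Gamma^*e^{i\vartheta})$. Since
$|\Gamma|$ is known, the only candidates are $\Gamma$ and
$e^{2i\vartheta}\Gamma^*$. Both occur, because the substitution
$$(a,b,c)\to(a^*,b^*,e^{-2i\vartheta}c^*),\qquad
(G,g)\to(G^*,e^{-2i\vartheta}g^*)$$
preserves Eq.~(\ref{eq:basic}) and all the data (\ref{eq:data}). Without TPE,
$K=xs\Gamma$ and the two candidates coincide.

As a check, the example (\ref{eq:example}) has $K=s\Gamma(x-i\kappa)$ and
$|W|^2=4\kappa^2s^2|\Gamma|^2$, so that $Q=xs|\Gamma|^2$. Equations
(\ref{eq:moduli}) and (\ref{eq:Gamma}) return the true FFs for every
$\kappa\ne0$.

\medskip
{\it TPE amplitudes.} For this step only, we assume that $\Delta G_M$,
$\Delta G_E$ and $A$ are analytic in $x$ on the closed interval $[-1,1]$. Let us
choose an allowed value of $\Gamma$ and take $G$ real and positive, so that $G$
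and $g$ are known. By Eq.~(\ref{eq:W}), so are the functions
$$N\equiv\tfrac12aW^*=g^*sX-G^*xK,\qquad
L\equiv\tfrac12cW^*=g^*sK^*-G^*xZ .$$
Since $W$ is even, Eq.~(\ref{eq:basic}) gives $N_+-N_-=GxW^*$ and
$L_++L_-=gsW^*$. Therefore
\begin{equation}
a(x)=\frac{2Gx\,N_+}{N_+-N_-},\qquad c(x)=\frac{2gs\,L_+}{L_++L_-}
\label{eq:ac}
\end{equation}
wherever $xsW\ne0$. If $W\not\equiv0$, its zeros are isolated, and $a$ and $c$
are fixed everywhere by continuity.

For the third amplitude we write $b=G(1+f_1+if_2)$, where $f_1$ and $f_2$ are
real, odd and analytic. Then
\begin{equation}
f_1=\frac{Y_+-Y_-}{4|G|^2},\qquad f_2^2=\frac{Y_++Y_-}{2|G|^2}-1-f_1^2 .
\label{eq:b}
\end{equation}
An analytic function is determined by its square up to one overall sign.
Moreover, $b(1)=a(1)$ gives $f_2(1)=\im[a(1)/G]$. If this number is not zero, it
fixes the sign. If it is zero, both signs are allowed: $f_2$ is then divisible
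by $1-x^2$, so that $\tilde G_M$ and $A$ are analytic for either sign.

There remains the case $W\equiv0$, which is recognized from Eq.~(\ref{eq:W2}).
Here Eq.~(\ref{eq:W}) gives $(a,c)=F(x)\,(Gx,gs)$, with $F$ analytic and
$F_++F_-=2$. Then $K=|F|^2xs\Gamma$, so $\Gamma$ is unique and $|F|^2$ is known.
The argument of Eq.~(\ref{eq:b}) leaves at most two choices for $F$ and two
for $b$.

We have thus obtained the following results for unpolarized beams and a TPE
amplitude of any size.

- The moduli $|G_M|$ and $|G_E|$ are always determined.

- For $G_MG_E\ne0$, the relative phase is unique if the ratio $P_y:P_{xz}$
depends on the angle. Otherwise its possible values are exactly $\delta$ and
$2\vartheta-\delta$.

- For $G_MG_E\ne0$ and analytic amplitudes, the data admit at most four sets
$(G_M,G_E,\Delta G_M,\Delta G_E,A)$. There is only one if $P_y:P_{xz}$ depends
on the angle and $\im[(\Delta G_M-\beta A)/G_M]\ne0$ at $\theta=0$.

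\medskip
{\it Consistency conditions.} Consider data at one pair of angles, $0<x<1$,
with $|K_\pm|^2=X_\pm Z_\pm$ and $|W|\ne0$. They can be described by given FFs
and some TPE amplitude if and only if Eq.~(\ref{eq:linear}) holds at $\pm x$ and
\begin{equation}
\big|\sqrt{Y_+}-\sqrt{Y_-}\big|\le2|G|\le\sqrt{Y_+}+\sqrt{Y_-}.
\label{eq:triangle}
\end{equation}
Indeed, Eq.~(\ref{eq:triangle}) is the condition for phases of $b_\pm$ to exist
with $b_++b_-=2G$, and the necessity of Eq.~(\ref{eq:linear}) was shown above.
For its sufficiency, take any $a_\pm$, $c_\pm$ which reproduce the data. The
vectors $(a_+,c_+)$ and $(-a_-,c_-)$ have determinant $W\neq0$, so that
$$2(Gx,gs)=\nu_+(a_+,c_+)+\nu_-(-a_-,c_-),\qquad
\nu_\pm=2(gs\,a_\mp\pm Gx\,c_\mp)/W .$$
The two equations (\ref{eq:linear}) say that $|\nu_\pm|=1$. Absorbing these
phases in the amplitudes, we obtain Eq.~(\ref{eq:basic}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
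\section{Observables with polarized beams}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Spin correlations are measured for hyperons through their weak decays, but for
nucleons they require two polarimeters. Beam polarization can replace one of
them. From Eqs.~(\ref{eq:rho}) and (\ref{eq:P}),
$$P_j=\frac{w_3P_j^L+w_2P_j^T}{w_0+w_1\Sigma},\qquad j=x,z,$$
with $D(P_z^L-iP_z^T)=2ab^*$ and $D(-P_x^L+iP_x^T)=2cb^*$. The coefficients
$P_j^L$ require one longitudinally polarized beam. The coefficients $P_j^T$ and
$\Sigma$ require two transversely polarized beams. For $b\ne0$ one measures in
this way the complex ratios
$$r\equiv\frac ab=\frac{P_z^L-iP_z^T}{1-\Sigma},\qquad
h\equiv\frac cb=\frac{-P_x^L+iP_x^T}{1-\Sigma}.$$
At $90^\circ$, where $b=G$ and $c=g$, this gives without any ambiguity
\begin{equation}
|G_M|^2=\tfrac12D(1-\Sigma)\big|_{90^\circ},\qquad
\frac{G_E}{G_M}=\sqrt\tau\;\frac{-P_x^L+iP_x^T}{1-\Sigma}\bigg|_{90^\circ}.
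\label{eq:pol90}
\end{equation}

The other angles can be used as well. Let $b_\pm=2G\omega_\pm\ne0$. The first
two relations (\ref{eq:basic}) become $r_+\omega_+-r_-\omega_-=x$ and
$\omega_++\omega_-=1$. Since $a-xb=-\beta s^2A$, the determinant of this system
is $r_++r_-=-2\beta s^2AG/(b_+b_-)$. Wherever $sA\ne0$ we obtain
\begin{equation}
\omega_\pm=\frac{r_\mp\pm x}{r_++r_-},\quad
\frac{G_E}{G_M}=\frac{\sqrt\tau}{s}(\omega_+h_++\omega_-h_-),\quad
|G_M|^2=\frac{D_+(1-\Sigma_+)}{8|\omega_+|^2}.
\label{eq:weights}
\end{equation}
These formulas have the following consequences.

- The ratio $G_E/G_M$ is a weighted mean of its apparent values at $\theta$ and
$\pi-\theta$, with measurable complex weights. First--order symmetrization
corresponds to $\omega_\pm=1/2$.

- All three amplitudes at both angles follow from
$(a,b,c)_\pm=2G\omega_\pm(r_\pm,1,h_\pm)$. Analyticity is not needed.

- The exact value of $|G_M|$ in Eq.~(\ref{eq:pol90}) requires no measurement of
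a final polarization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effect of three--photon exchange}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let us restore the exchange of $3,5,\dots$ photons. The expressions of the
observables through $a$, $b$, $c$ do not change, but the right--hand sides of
Eq.~(\ref{eq:basic}) do. For a chosen $0<x<1$ we define
$$G'=\frac{a_+-a_-}{2x},\qquad g'=\frac{c_++c_-}{2s},\qquad
G_0=b(0),\qquad g_0=c(0).$$
These quantities receive no contribution from an even number of photons. Suppose
that $G'$ and $G_0$ differ from $G$ by at most $\eta|G|$, and that $g'$ and
$g_0$ differ from $g$ by at most $\eta|g|$, with $\eta<1$.

Equations (\ref{eq:moduli}) and (\ref{eq:pol90}) now return $|G_0|$, $|g_0|$ and
$g_0/G_0$ in place of $|G|$, $|g|$ and $g/G$. The relative error is at most
$\eta$ for the moduli and $2\eta/(1-\eta)$ for the complex ratio, whatever the
size of TPE.

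The denominator of Eq.~(\ref{eq:Gamma}) vanishes together with TPE, so we must
check that it does not amplify the error. We write the measured ratios as
$$\pm\frac{s\,a_\pm}{x\,c_\pm}=\mu_\pm e^{i(\phi\pm\gamma)},\qquad\mu_\pm>0 .$$
The condition for using Eq.~(\ref{eq:Gamma}) with $x_{1,2}=\pm x$ is
$\sin2\gamma\ne0$. The two equations (\ref{eq:linear}) take the form
$$2\re\big[\Gamma^*e^{i(\phi\pm\gamma)}\big]
=|g|^2\mu_\pm+\frac{|G|^2}{\mu_\pm}-\frac{|W|^2}{4x^2Z_\pm\mu_\pm}.$$
The extracted value $\hat\Gamma$ solves them with the moduli $|G_0|$, $|g_0|$.
The number $\Gamma'=G'g'^*$ solves them with $|G'|$, $|g'|$, because
Eq.~(\ref{eq:W}) holds identically with $G'$ and $g'$. Put
$\Delta_g=|g_0|^2-|g'|^2$ and $\Delta_G=|G_0|^2-|G'|^2$. Subtracting the two
systems, and then taking the sum and the difference of the resulting equations,
we find
$$(\hat\Gamma-\Gamma')^*e^{i\phi}=
\frac{\mu_++\mu_-}{4\cos\gamma}\Big(\Delta_g+\frac{\Delta_G}{\mu_+\mu_-}\Big)
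-i\,\frac{\mu_+-\mu_-}{4\sin\gamma}\Big(\Delta_g-\frac{\Delta_G}{\mu_+\mu_-}\Big).$$
We have $|\Delta_g|\le4\eta|g|^2$, $|\Delta_G|\le4\eta|G|^2$ and
$|\Gamma'-\Gamma|\le(2\eta+\eta^2)|\Gamma|$. Hence
\begin{equation}
|\hat\Gamma-\Gamma|\le(2\eta+\eta^2)|\Gamma|
+\eta\Big(|g|^2+\frac{|G|^2}{\mu_+\mu_-}\Big)
\Big(\frac{\mu_++\mu_-}{|\cos\gamma|}+\frac{|\mu_+-\mu_-|}{|\sin\gamma|}\Big).
\label{eq:bound}
\end{equation}
Several remarks follow.

- For small TPE and small $\eta$, $\mu_\pm\simeq|G/g|(1\pm\re d)$ and
$\gamma\simeq\im d$, where $d=(\Delta G_M-\beta A/x)/G_M-\Delta G_E/G_E$ is
built from the $C$--even amplitudes. At leading order the bound is
$\eta|\Gamma|(6+4|\re d/\im d|)$. It stays finite when a TPE amplitude with
$\im d\ne0$ is scaled to zero.

- No method can avoid an error of order $\eta$. An angle independent
three--photon term in $\tilde G_M$ or $\tilde G_E$ cannot be distinguished from
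a change of the FFs.

- Within the assumptions leading to Eq.~(\ref{eq:M}), a dependence of the FFs
(\ref{eq:Gamma}) or (\ref{eq:weights}) on the chosen angles signals the exchange
of an odd number $n\ge3$ of photons. So does a violation of
Eq.~(\ref{eq:triangle}). No TPE amplitude can imitate these effects.

- If TPE has relative size $\epsilon$, the first--order method neglects terms of
order $\epsilon^2$ and $\eta$, and the present one only those of order $\eta$.
The accuracy improves when $\epsilon^2\gg\eta$, as may happen near a $C$--even
resonance. With ordinary power counting both terms are of order $\alpha^2$, and
the gain is that they are separated. The components (\ref{eq:kernel}) of the TPE
amplitude enter the data only at second order, so their reconstruction is
meaningful only for $\epsilon^2\gg\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hadrons of arbitrary spin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

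Let the final state consist of two hadrons of any spins, moving along the $z$
axis. By lepton helicity conservation the amplitude is linear in $\vec\ell$. It
can be written as $T(\hat k)\vec\ell=\ell_1V_1(x)+\ell_2V_2(x)$, where $V_1$ and
$V_2$ are vectors in the final spin space. For one--photon exchange
$$V_1=xH_x+sH_z,\qquad V_2=H_y,$$
where the constant vectors $H_j$ are the matrix elements of the hadron current
and contain all the FFs. Let $S_z$ be the total spin projection and
$U=e^{-i\pi S_z}$, so that $U=U^\dagger=U^{-1}$. Rotational invariance gives
$UH_z=H_z$, $UH_{x,y}=-H_{x,y}$ and $H_x=e^{i\pi S_z/2}H_y$.

Let $T_n$ be the part of the amplitude in which $n$ photons join the electron
line to the rest of the diagram. Charge conjugation of this line reverses
$\hat k$, leaves the triplet spin state unchanged and gives a factor $-1$ for
each photon. Since $T_1$ is even in $\hat k$, we have
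$T_n(-\hat k)=(-1)^{n+1}T_n(\hat k)$. A rotation by $\pi$ about the $z$ axis takes
$\hat k$, $\vec e_1$, $\vec e_2$ at the angle $\theta$ into $-\hat k$,
$\vec e_1$, $-\vec e_2$ at the angle $\pi-\theta$. Combining the two operations,
$$V_1^{(n)}(-x)=(-1)^{n+1}UV_1^{(n)}(x),\qquad
V_2^{(n)}(-x)=(-1)^nUV_2^{(n)}(x).$$
The sum over $n=1$ and all even $n$ therefore obeys
\begin{equation}
V_1(x)+UV_1(-x)=2(xH_x+sH_z),\qquad V_2(x)-UV_2(-x)=2H_y .
\label{eq:general}
\end{equation}
For the $N\bar N$ triplet $U={\rm diag}(-1,-1,1)$, and this is
Eq.~(\ref{eq:basic}).

For unpolarized beams the final density matrix, normalized to the cross section,
is $V_1V_1^\dagger+V_2V_2^\dagger$. Reflection in the reaction plane leaves all
momenta and $\vec e_1$ unchanged, and reverses $\vec e_2$. So $V_1$ and $V_2$ lie
in opposite eigenspaces of this reflection \cite{Bo59}, and the two terms are
measured separately. At $x=0$, Eq.~(\ref{eq:general}) gives
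$$H_z=\tfrac12(1+U)V_1(0),\qquad H_y=\tfrac12(1-U)V_2(0).$$
Thus $H_zH_z^\dagger$, $H_yH_y^\dagger$, and with the latter $H_xH_x^\dagger$,
are known exactly.

If $H_x$ and $H_z$ are both nonzero, one relative phase remains. We write
$H_x=Gn_x$ and $H_z=gn_z$, with known unit vectors $n_x$ and $n_z$, and define
$a=n_x^\dagger V_1$ and $c=n_z^\dagger V_1$. By Eq.~(\ref{eq:general}), $a$ and
$c$ satisfy Eq.~(\ref{eq:basic}). The quantities $|a|^2$, $|c|^2$ and $ac^*$ are
matrix elements of $V_1V_1^\dagger$, so Eqs.~(\ref{eq:W2})--(\ref{eq:Gamma})
apply unchanged.

For any spins, the final density matrix with unpolarized beams therefore
determines all the FFs in the presence of an arbitrary TPE amplitude. There is
at most a twofold ambiguity, in the phase between the transverse and the
longitudinal FFs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

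The removal of TPE from the TL FFs, previously known at first order, can be done
exactly. The cross section and the normal polarization are not sufficient. One
needs in addition either the spin correlations of the pair, or polarized beams
and the polarization of one hadron. In both cases the FFs are algebraic functions
of the observables, whatever the size and the angular dependence of the
$C$--even amplitude. The method with unpolarized beams applies to hadrons of any
spin.

For spin 1/2 the same data also determine analytic TPE amplitudes. The continuum
ambiguity of the first--order analysis is reduced to at most four solutions, and
generically to one.

For massless electrons, the remaining error from multiphoton exchange comes from
three or a higher odd number of photons. We have bounded it in terms of that
amplitude and given relations which test for its presence. We have not studied
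the statistics which these measurements would require. Hyperon pairs, whose spin
state is already measured through their decays, are the most natural first
application, in particular at energies close to the $\chi_{c1}$ and $\chi_{c2}$.

\begin{thebibliography}{99}
\bibitem{Ro50} M. N. Rosenbluth, Phys. Rev. 79 (1950) 615.
\bibitem{Jo00} M. K. Jones {\it et al.}, Phys. Rev. Lett. 84 (2000) 1398.
\bibitem{Gu03} P. A. M. Guichon and M. Vanderhaeghen, Phys. Rev. Lett. 91 (2003)
142303; P. G. Blunden, W. Melnitchouk and J. A. Tjon, Phys. Rev. Lett. 91 (2003)
142304.
\bibitem{Ar11} J. Arrington, P. G. Blunden and W. Melnitchouk,
Prog. Part. Nucl. Phys. 66 (2011) 782.
\bibitem{Re04} M. P. Rekalo and E. Tomasi-Gustafsson, Nucl. Phys. A740 (2004) 271.
\bibitem{Gu11a} J. Guttmann, N. Kivel, M. Meziane and M. Vanderhaeghen,
arXiv:1012.0564.
\bibitem{Gu73} J. Gunion and L. Stodolsky, Phys. Rev. Lett. 30 (1973) 345.
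\bibitem{Xi25} L. Xia, arXiv:2508.12812.
\bibitem{Ga26} Z. Gao, R. Ping and M. Zhao, arXiv:2602.20526.
\bibitem{BES19} M. Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. 123 (2019)
122003.
\bibitem{Li25} Y.-T. Liang {\it et al.}, arXiv:2501.02439;
M. Ablikim {\it et al.} (BESIII), arXiv:2607.19927.
\bibitem{BES26} M. Ablikim {\it et al.} (BESIII), arXiv:2607.19948.
\bibitem{BES22} M. Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. 129 (2022)
122001.
\bibitem{Zh11} H.-Q. Zhou and B.-S. Zou, arXiv:1112.4615.
\bibitem{Ku13} E. A. Kuraev {\it et al.}, arXiv:1302.1055.
\bibitem{Du96} A. Z. Dubnickova, S. Dubnicka and M. P. Rekalo,
Nuovo Cim. A109 (1996) 241.
\bibitem{Pe19} E. Perotti, G. F\"aldt, A. Kupsc, S. Leupold and J. J. Song,
Phys. Rev. D99 (2019) 056008.
\bibitem{Ca24} X. Cao, Y.-T. Liang and R.-G. Ping, Phys. Rev. D110 (2024) 014035.
\bibitem{Ga06} G. I. Gakh and E. Tomasi-Gustafsson, Nucl. Phys. A771 (2006) 169;
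arXiv:hep-ph/0511240.
\bibitem{Ga05} G. I. Gakh and E. Tomasi-Gustafsson, Nucl. Phys. A761 (2005) 120.
\bibitem{Ad07} C. Adamu\v s\v c\'\i n, G. I. Gakh and E. Tomasi-Gustafsson,
arXiv:0704.3375.
\bibitem{Pu61} G. Putzolu, Nuovo Cim. 20 (1961) 542.
\bibitem{Bi06} A. Bianconi, B. Pasquini and M. Radici, arXiv:hep-ph/0606299.
\bibitem{Ch08} D. Y. Chen, H. Q. Zhou and Y. B. Dong, Phys. Rev. C78 (2008) 045208.
\bibitem{Gu11b} J. Guttmann, N. Kivel and M. Vanderhaeghen,
Phys. Rev. D83 (2011) 094021.
\bibitem{Ye61} D. R. Yennie, S. C. Frautschi and H. Suura,
Ann. Phys. 13 (1961) 379.
\bibitem{Re04a} M. P. Rekalo and E. Tomasi-Gustafsson, Nucl. Phys. A742 (2004) 322.
\bibitem{Bo59} A. Bohr, Nucl. Phys. 10 (1959) 486.
\bibitem{Ar09} X. Artru, M. Elchikh, J.-M. Richard, J. Soffer and O. V. Teryaev,
Phys. Rep. 470 (2009) 1.
\bibitem{Bo75} J. E. Bowcock and H. Burkhardt, Rep. Prog. Phys. 38 (1975) 1099.
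\end{thebibliography}
\end{document}
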